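\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\G}{{\bf G}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\St}{{\rm St}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\Sym}{{\rm Sym}}

\title{Bounded presentations: from Steinberg groups\\ to profinite Chevalley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\hrule
\vspace{0.4cm}
{\small
\noindent
{\bf Abstract:}
We give a short, elementary proof of the theorem of Capdeboscq, Lubotzky and R\'emy that the groups $\G(\F_q[[t]])$ have uniformly bounded profinite presentations. It uses no Kac-Moody theory, no congruence subgroup property and no bounded presentations of finite groups of Lie type.

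\vspace{0.2cm}
\noindent
{\bf Keywords:} Chevalley group, Steinberg group, bounded presentation, profinite group.

\vspace{0.1cm}
\noindent
{\bf AMS classification:} 20F05, 20E18, 20G35, 19C20.
}
\vspace{0.4cm}
\hrule

\section*{Introduction}

A family of groups is {\it boundedly presented} if its members have presentations whose numbers of generators and relations are bounded by a single constant. Examples are the nonabelian finite simple groups other than ${}^2G_2(q)$ \cite{GKKL1}, \cite{GKKL3}, and most affine Kac-Moody groups over finite fields \cite{Cap}. Capdeboscq, Lubotzky and R\'emy found a profinite example, and our aim is to simplify the proof of their result.

\begin{theorem}[{\cite[Theorem 0.1]{CLR}}]
\label{th:main}
There is a constant $C$ with the following property. If $\G$ is a simple, simply connected Chevalley group of rank at least $2$ and $q\geqslant 4$ is a prime power, then $\G(\F_q[[t]])$ has a profinite presentation with $D$ generators and $R$ relations, where $D+R\leqslant C$.
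\end{theorem}

The proof in \cite{CLR} is global. It starts from the bounded presentations of the Kac-Moody groups $\G(\F_q[t,t^{-1}])$ in \cite{Cap}. These rest on the amalgamation theorem of Abramenko and M\"uhlherr \cite{AM}, on the bounded presentations of finite quasisimple groups of Lie type, and on an inspection of the affine diagrams. Strong approximation and the congruence subgroup property then identify $\G(\F_q[[t]])$ with a factor of the profinite completion. Capdeboscq, Kirkina and Rumynin \cite{CKR} followed the same route and obtained $2$ generators and $72$ relations, covering also many cases with $q\leqslant 3$. We do not try to compute $C$.

Our proof works instead with ordinary presentations of finite groups. Theorem \ref{th:main} follows by compactness from the next statement.

\begin{theorem}
\label{th:finite}
The finite groups $\G\bigl(\F_q[t]/(t^N)\bigr)$, with $\G$ and $q$ as in Theorem \ref{th:main} and $N\geqslant 1$, are boundedly presented.
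\end{theorem}

The main point is that each ring $\F_q[t]/(t^N)$ is a quotient of the one ring
$$A=\Z[s,s^{-1},(1+s)^{-1}]$$
by an ideal with two generators. For a fixed root system, a single finitely presented group built from $A$ therefore accounts for all $q$ and all $N$. Large rank is reduced to rank at most $5$ by permuting coordinates. Beyond the basic structure of Chevalley groups, we quote only the classical facts on Steinberg symbols in Theorem \ref{th:classical}, the Coxeter and Carmichael presentations of symmetric and alternating groups, and Bertrand's postulate.

Several of the ideas have earlier sources.
\begin{itemize}
\item Proposition \ref{prop:K2} is an unstable form, for all types, of the equality $K_2(\F_q[t]/(t^N))=0$ of Dennis and Stein \cite[Corollary 4.4]{DS}. Our direct proof is modelled on their symbols and on Moore's computation for local fields \cite{Moore}.
\item Lemma \ref{lem:Baumslag} is due to Baumslag \cite{Bau}, and its idea was applied to bounded presentations in \cite{GKKL1}. Proposition \ref{prop:universal} also follows from much more general theorems of Splitthoff \cite{Spl} and Allcock \cite[Theorem 1.4]{All}; for our ring it has a short proof. Treating many rings through one universal ring is familiar from \cite{Sha}.
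\item Lemma \ref{lem:Alt}, and the method of letting a permutation group act on the Steinberg relations, are due to Guralnick, Kantor, Kassabov and Lubotzky \cite{GKKL1}, \cite{GKKL3}.
\item Lemma \ref{lem:limit} is standard; compare \cite{Lub} and \cite[Proposition 5.2]{PS}.
\end{itemize}
All of these statements are proved below. Our contribution is the way they are combined, together with the direct proofs of the two propositions.

Section \ref{s:Steinberg} shows that the Steinberg relations define $\G(\F_q[t]/(t^N))$. Section \ref{s:fixed} obtains uniformity in $q$ and $N$, and Section \ref{s:rank} uniformity in the rank. Section \ref{s:limit} passes to the limit.

\section{Steinberg groups over $\F_q[t]/(t^N)$}
\label{s:Steinberg}

Throughout the paper $k=\F_q$, where $q\geqslant 4$ is a power of the prime $p$, and $R=k[t]/(t^N)$. We write $[g,h]=ghg^{-1}h^{-1}$. Let $\Phi$ be the root system of $\G$ and $l\geqslant 2$ its rank.

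\subsection{Classical facts}

For roots $\beta\neq\pm\alpha$, let $\Phi(\alpha,\beta)$ be the set of roots $i\alpha+j\beta$ with integers $i,j\geqslant 1$. The Steinberg group $\St_\Phi(B)$ of a commutative ring $B$ has generators $x_\alpha(a)$, for $\alpha\in\Phi$ and $a\in B$. Its relations are $x_\alpha(a)x_\alpha(b)=x_\alpha(a+b)$ and Chevalley's commutator relations
\begin{equation}
\label{eq:comm}
[x_\alpha(a),x_\beta(b)]=\prod_{i\alpha+j\beta\,\in\,\Phi(\alpha,\beta)}x_{i\alpha+j\beta}(\mu_{\alpha\beta ij}\,a^ib^j)\qquad(\beta\neq\pm\alpha),
\end{equation}
where the $\mu_{\alpha\beta ij}$ are integers. It maps naturally to $\G(B)$, and in both groups we write $X_\alpha=x_\alpha(B)$. For a set of roots lying in an open half-space, the product map $\prod X_\gamma\to\G(B)$, taken in any fixed order, is injective.

For $u,v\in B^*$ define elements of $\St_\Phi(B)$ by
$$w_\alpha(u)=x_\alpha(u)x_{-\alpha}(-u^{-1})x_\alpha(u),\qquad h_\alpha(u)=w_\alpha(u)w_\alpha(1)^{-1},$$
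$$c_\alpha(u,v)=h_\alpha(u)h_\alpha(v)h_\alpha(uv)^{-1}.$$

\begin{theorem}
\label{th:classical}
Let $B$ be a local ring.
\begin{enumerate}
\item[{\rm (i)}] The map $\St_\Phi(B)\to\G(B)$ is onto {\rm\cite{Abe}}. Its kernel is central and is generated by the symbols $c_\alpha(u,v)$ {\rm\cite[Theorem 2.13]{Stein}}.
\item[{\rm (ii)}] We have $[h_\alpha(u),h_\alpha(v)]=c_\alpha(u,v^2)$. If $1-u\in B^*$, then $c_\alpha(u,(1-u)v)=c_\alpha(u,v)$ {\rm(\cite[Lemma 39]{St}, \cite[\S 1]{Stein})}.
\item[{\rm (iii)}] If $B$ is a finite field, all the symbols are trivial {\rm\cite[Theorem 9]{St}}.
\end{enumerate}
\end{theorem}

\subsection{Symbols on power series}

Put $\OO=k[[t]]$ and $U_i=1+t^i\OO$ for $i\geqslant 1$, so that $\OO^*=k^*\times U_1$.

\begin{lemma}
\label{lem:symbol}
Let $\{\,,\}:\OO^*\times\OO^*\to\Z/p\Z$ be a skew-symmetric map which is a homomorphism in each variable. Suppose that $\{U_N,\OO^*\}=0$, and that $\{u,1-u\}=0$ whenever $u$ and $1-u$ are units. Then $\{\,,\}$ is zero.
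\end{lemma}

\begin{proof}
Since $p\nmid q-1$, we have $\{k^*,\OO^*\}=0$.

\medskip\noindent
{\bf Step I.} {\it There is a homomorphism $\Theta:U_1\to\Z/p\Z$, trivial on $U_{N+1}$, such that}
\begin{equation}
\label{eq:Theta}
\Theta(1+wt)=\{w,1+wt\}\qquad\mbox{\it for all } w\in\OO^*.
\end{equation}
The right side defines a function $\theta$ on $S=U_1\setminus U_2$. Suppose that $g=1+wt$, $g'=1+w't$ and $gg'=1+w''t$ all lie in $S$. Then $w''=w+w'g=w'+wg'$, so
$$\{w/w'',\,w'g/w''\}=0\qquad\mbox{and}\qquad\{w'/w'',\,wg'/w''\}=0.$$
Adding these and using skew-symmetry leaves $\{w/w'',g\}+\{w'/w'',g'\}=0$. Thus
\begin{equation}
\label{eq:generic}
\theta(gg')=\theta(g)+\theta(g')\qquad\mbox{whenever } g,\,g',\,gg'\in S.
\end{equation}

For $g\in U_1$ put $\Theta(g)=\theta(gz)-\theta(z)$, where $z,gz\in S$. This does not depend on $z$. Indeed, if $g\in S$ it equals $\theta(g)$ by (\ref{eq:generic}). If $g\in U_2$ and $z,z'\in S$, choose $y$ with $y,zy,z'y\in S$; only three of the $q\geqslant 4$ cosets of $U_2$ in $U_1$ have to be avoided. Then
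$$\theta(gz)+\theta(y)=\theta(gzy)=\theta(z)+\theta(gy),$$
and likewise for $z'$, so $z$ and $z'$ give the same value. Choosing $z$ with $z,g'z,gg'z\in S$ now shows that $\Theta(gg')=\Theta(g)+\Theta(g')$. Choosing $z=1+t$ shows that $\Theta(U_{N+1})=0$.

\medskip\noindent
{\bf Step II.} Suppose that $\{U_1,U_1\}\neq 0$. Let $m\geqslant 2$ be the largest integer such that either $\Theta(U_m)\neq 0$, or $\{U_i,U_{m-i}\}\neq 0$ for some $0<i<m$. For $a,b\in k$ put
$$\psi(a)=\Theta(1+at^m),\qquad \varphi_i(a,b)=\{1+at^i,\,1+bt^{m-i}\}\quad(0<i<m),\qquad\varphi_0=\varphi_m=0.$$
By the choice of $m$, these functions are additive in each variable and are not all zero.

Write $E(w)=1+wt$. For units $u$ and $v$, apply (\ref{eq:Theta}) to $w=uv,\,1,\,u,\,v$ to get
$$\Theta\Bigl(\frac{E(uv)E(1)}{E(u)E(v)}\Bigr)=\Bigl\{u,\frac{E(uv)}{E(u)}\Bigr\}+\Bigl\{v,\frac{E(uv)}{E(v)}\Bigr\}.$$
Take $u=1+at^i$ and $v=1+bt^{m-1-i}$, where $0\leqslant i<m$ and $a,b\neq -1$. Since
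$$E(uv)E(1)-E(u)E(v)=t(u-1)(v-1)=abt^m,$$
the left side is $\psi(ab)$. If $i>0$, then $E(uv)/E(u)\in(1+bt^{m-i})U_{m-i+1}$, while if $i=0$, then $u\in k^*$. In both cases the first term on the right is $\varphi_i(a,b)$. In the same way the second term is $-\varphi_{i+1}(a,b)$. Hence
$$\psi(ab)=\varphi_i(a,b)-\varphi_{i+1}(a,b)\qquad(0\leqslant i<m),$$
and by additivity this holds for all $a,b\in k$.

It follows that $\varphi_i(a,b)=-i\psi(ab)$ for all $i$, and in particular $m\psi=0$. If $p\nmid m$, then $\psi=0$. If $p\mid m$, then $1+at^m$ is a $p$-th power in $U_1$, and again $\psi=0$. So $\psi$ and all the $\varphi_i$ vanish, a contradiction.
\end{proof}

\subsection{The Steinberg relations suffice}

\begin{prop}
\label{prop:K2}
The map $\St_\Phi(R)\to\G(R)$ is an isomorphism.
\end{prop}

\begin{proof}
Fix a root $\alpha$, and regard $h=h_\alpha$ and $c=c_\alpha$ as functions of units of $\OO$ by reducing modulo $t^N$. By Theorem \ref{th:classical}(i) we must show that $c=1$. By (iii), $c$ is trivial on $k^*\times k^*$.

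The commutators $[h(u),h(v)]=c(u,v^2)$ are central, and $h$ is multiplicative modulo the centre. So they form a skew-symmetric pairing which is multiplicative in each variable. By (ii), $c(u,(1-u)^2)=c(u,1)=1$ whenever $1-u$ is a unit. The pairing is trivial on $k^*\times k^*$, and $U_1/U_N$ is a finite $p$-group, so its values generate a finite abelian $p$-group. By Lemma \ref{lem:symbol} this group has no quotient $\Z/p\Z$, so it is trivial.

Thus the $h(u)$ commute and $h(uv^2)=h(u)h(v^2)$. Consequently $c(u,v)$ depends only on the classes of $u$ and $v$ modulo squares. If $p$ is odd, every such class meets $k^*$, and we are done.

Let $p=2$. Consider the surjective homomorphism $\delta:\OO^*\to k$ given by $\delta(a_0+a_1t+\cdots)=a_1/a_0$, and fix $u$ with $\delta(u)\neq 0$. Then $1,u$ is a basis of $\OO$ over the subring $k[[t^2]]$ of squares, so every unit has the form $w=a^2+b^2u$. If $t\mid b$ then $\delta(w)=0$, and if $t\mid a$ then $\delta(w)=\delta(u)$. Hence $a$ and $b$ are units whenever $w$ lies outside the subgroup $\delta^{-1}\{0,\delta(u)\}$. For such $w$ put $u'=(b/a)^2u$. Then $1-u'=w/a^2$, and (ii) gives
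$$c(u,v)=c(u',v)=c(u',(1-u')v)=c(u,wv)\qquad\mbox{for all } v.$$
The subgroup $\delta^{-1}\{0,\delta(u)\}$ is proper because $q\geqslant 4$, so its complement generates $\OO^*$. Therefore $c(u,v)=c(u,1)=1$, that is, $h(uv)=h(u)h(v)$ for all $v$. Finally, every unit is a product of units $u$ with $\delta(u)\neq 0$, so $h$ is a homomorphism.
\end{proof}

\section{Presentations for a fixed root system}
\label{s:fixed}

In this section $\Phi$ is fixed. We construct one finitely presented group from which every $\G(R)$ is obtained by adding a bounded number of relations.

\subsection{A finitely presented group over $A$}

Let $A=\Z[s,s^{-1},(1+s)^{-1}]$, and let $V\cong\Z^2$ be the subgroup of $A^*$ generated by $s$ and $1+s$. Note that $V$ generates the additive group of $A$.

\begin{lemma}[Baumslag]
\label{lem:Baumslag}
The group $A\rtimes V$ has the presentation
$$\langle\, a,\sigma,\tau\mid[\sigma,\tau]=[a,\sigma a\sigma^{-1}]=1,\ \ \tau a\tau^{-1}=a\cdot\sigma a\sigma^{-1}\,\rangle.$$
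\end{lemma}

\begin{proof}
In the presented group put $a_i=\sigma^ia\sigma^{-i}$, so that $\tau a_i\tau^{-1}=a_ia_{i+1}$. Suppose that $a_i$ and $a_j$ commute whenever $|i-j|\leqslant n$, as they do for $n=1$. Conjugating $[a_0,a_n]=1$ by $\tau$ gives $[a_0a_1,a_na_{n+1}]=1$, whence $[a_0,a_{n+1}]=1$. By induction the $a_i$ generate an abelian group $H$.

The normal closure of $a$ is the increasing union of the groups $\tau^{-j}H\tau^j$, so it is abelian too. It is a cyclic module over $\Z[\sigma^{\pm1},\tau^{\pm1}]/(\tau-1-\sigma)\cong A$. Hence $a\mapsto 1\in A$, $\sigma\mapsto s$, $\tau\mapsto 1+s$ defines an isomorphism onto $A\rtimes V$.
\end{proof}

Let $\Lambda\cong\Z^{2l}$ be the subgroup of the standard torus of $\G(A)$ generated by the elements $\alpha^\vee(v)$, for $\alpha\in\Phi$ and $v\in V$. Each root gives a homomorphism $\alpha:\Lambda\to V$, and $\Lambda$ acts on $\St_\Phi(A)$ by $x_\alpha(a)\mapsto x_\alpha(\alpha(\lambda)a)$. Roots $\beta\neq\pm\alpha$ are linearly independent, so the image of $\lambda\mapsto(\alpha(\lambda),\beta(\lambda))$ has finite index in $V\times V$. In particular $\alpha(\Lambda)$ has finite index in $V$.

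\begin{prop}
\label{prop:universal}
The group $\Gamma=\St_\Phi(A)\rtimes\Lambda$ is finitely presented.
\end{prop}

\begin{proof}
The group $X_\alpha\rtimes\Lambda$ is the direct product of $A\rtimes\alpha(\Lambda)$ and a free abelian group of finite rank. The first factor has finite index in $A\rtimes V$, so $X_\alpha\rtimes\Lambda$ is finitely presented by Lemma \ref{lem:Baumslag}. The same is then true of the amalgam of these groups over $\Lambda$, which is $(\ast_{\alpha\in\Phi}X_\alpha)\rtimes\Lambda$.

Impose on this amalgam the relations (\ref{eq:comm}) for $a,b\in V$ only. They fall into finitely many $\Lambda$-conjugacy classes, so the resulting group $\Gamma'$ is finitely presented. It remains to show that (\ref{eq:comm}) holds in $\Gamma'$ for all $a,b\in A$. We use induction on $|\Phi(\alpha,\beta)|$.

Let $Y\leqslant\Gamma'$ be generated by the $X_\gamma$ with $\gamma\in\Phi(\alpha,\beta)$; it is trivial if this set is empty. For distinct $\gamma,\gamma'\in\Phi(\alpha,\beta)$, the sets $\Phi(\alpha,\gamma)$, $\Phi(\beta,\gamma)$ and $\Phi(\gamma,\gamma')$ are contained in $\Phi(\alpha,\beta)\setminus\{\gamma\}$. By induction, the commutator relations for these pairs hold in $\Gamma'$. So $X_\alpha$ and $X_\beta$ normalize $Y$, and $Y$ is the product of its subgroups $X_\gamma$ in a fixed order. Hence the natural map $\Gamma'\to\G(A)$ is injective on $Y$.

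The generating sets $x_\alpha(V)$ of $X_\alpha$ and $x_\beta(V)$ of $X_\beta$ commute modulo $Y$. Therefore both sides of (\ref{eq:comm}) lie in $Y$ for all $a,b\in A$. They have the same image in $\G(A)$, so they are equal.
\end{proof}

\subsection{Uniformity in $q$ and $N$}

\begin{prop}
\label{prop:fixed}
For fixed $\Phi$, the groups $\G(\F_q[t]/(t^N))$ with $q\geqslant 4$ and $N\geqslant 1$ are boundedly presented.
\end{prop}

\begin{proof}
Let $\zeta$ generate $k^*$, and let $f\in\Z[s]$ be a monic lift of its minimal polynomial over $\F_p$. As $f$ is separable modulo $p$, the series $f(\zeta+t)$ has valuation $1$. So $s\mapsto\zeta+t$ embeds $\F_p[s]/(f^N)$ in $R$, and both rings have $q^N$ elements. Since $\zeta\neq 0,-1$, the images of $s$ and $1+s$ are units. Thus
$$R\cong A/I,\qquad\mbox{where } I=(p,f^N).$$

By its definition, $\St_\Phi(A/I)$ is the quotient of $\St_\Phi(A)$ by the normal closure of the subgroups $x_\alpha(I)$. These are generated by the elements $x_\alpha(vp)$ and $x_\alpha(vf^N)$ with $v\in V$. Up to conjugation by $\Lambda$, we need only let $v$ run over coset representatives of $\alpha(\Lambda)$ in $V$. So $2\sum_{\alpha\in\Phi}[V:\alpha(\Lambda)]$ relations turn $\Gamma$ into $\St_\Phi(R)\rtimes\Lambda$, which is $\G(R)\rtimes\Lambda$ by Proposition \ref{prop:K2}.

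Each $\lambda\in\Lambda$ acts on $\G(R)$ as conjugation by its image $\bar\lambda\in\G(R)$. Adding the $2l$ relations $\lambda=\bar\lambda$, for $\lambda$ in a basis of $\Lambda$, therefore gives $\G(R)$. Neither $\Gamma$ nor the number of added relations depends on $q$ or $N$.
\end{proof}

\section{Classical groups of large rank}
\label{s:rank}

In a classical root system a commutator relation involves at most four coordinates. An alternating group can therefore carry all the Steinberg relations into one subgroup of small rank.

\subsection{Alternating groups}

The next lemma is from \cite{GKKL1} and, independently, \cite{BCLO}. We recall a short argument, following \cite[\S 3]{GKKL3}.

\begin{lemma}
\label{lem:Alt}
The groups $\Alt(n)$, $n\geqslant 7$, are boundedly presented.
\end{lemma}

\begin{proof}
By the Reidemeister-Schreier theorem it suffices to treat $\Sym(n)$. Let $m$ be an odd prime with primitive root $r$, and let
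$$T=\langle\, a,b\mid a^m=b^{m-1}=1,\ bab^{-1}=a^r\,\rangle$$
be the affine group of $\F_m$. Add a generator $z$ and the relations $z^3=[b,z]=(zaza^{-1})^2=1$. Then $T$ permutes the elements $z_i=a^iza^{-i}$ as it permutes $\F_m$, that is, $2$-transitively. So $z_i^3=(z_iz_j)^2=1$ for all $i\neq j$. These are Carmichael's defining relations for $\Alt(m+2)$ on the $3$-cycles $(i,\infty,\infty')$, $i\in\F_m$; see \cite[(3.1)]{GKKL3}. We have thus presented $\Alt(m+2)\rtimes T$. As $b$ is an odd permutation, this group maps onto $\Sym(m+2)$, with kernel isomorphic to $\langle a,b^2\rangle$. Two more relations define $\Sym(m+2)$.

Given $n$, Bertrand's postulate provides a prime $m$ with $(n-2)/2<m\leqslant n-2$. Put $j=n-m-1$, so that $1\leqslant j\leqslant m$. Take the free product of the symmetric groups on the intervals $[1,m+2]$ and $[j,n]$, each of degree $m+2$. Identify the two copies of $\Sym[j,m+2]$, and make $\Sym[1,j]$ commute with $\Sym[m+2,n]$. The Coxeter presentation shows that the result is $\Sym(n)$. Symmetric groups are $2$-generated, so this costs six relations.
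\end{proof}

\subsection{Proof of Theorem \ref{th:finite}}

By Proposition \ref{prop:fixed} we may discard finitely many root systems. So let $\Phi$ be of type $A_{n-1}$, $B_n$, $C_n$ or $D_n$ with $n\geqslant 7$, in its standard coordinates $e_1,\dots,e_n$, and put $G=\G(R)$. For $L\subseteq\{1,\dots,n\}$, let $\Phi_L$ be the set of roots supported in $L$, and let $G_L=\langle X_\alpha:\alpha\in\Phi_L\rangle\leqslant G$. Put
$$K=\{1,2,3,4\},\qquad J=\{1,2,3,4,5\}.$$
The subsystems $\Phi_K$ and $\Phi_J$ are irreducible Levi subsystems, of rank between $3$ and $5$. So $G_K$ and $G_J$ are the groups of $R$-points of the corresponding simply connected Chevalley groups, and Proposition \ref{prop:fixed} applies to them.

The root subgroups $X_{e_i-e_j}$ generate ${\rm SL}_n(R)\leqslant G$, in which the even permutation matrices form a copy of $\Alt(n)$. It satisfies $gX_\alpha g^{-1}=X_{g\alpha}$, where $g$ permutes the coordinates. Moreover $\Alt(L)$ lies in the subgroup generated by the $X_{e_i-e_j}$ with $i,j\in L$. If $L'$ is disjoint from $L$, then $\Alt(L)$ centralizes $G_{L'}$, by (\ref{eq:comm}) and because no root has three nonzero coordinates.

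Let $\Delta$ be the quotient of the free product $G_J\ast\Alt(n)$ obtained by
\begin{enumerate}
\item[(a)] identifying the two copies of $\Alt(J)$, and
\item[(b)] making $\Alt\{5,\dots,n\}$ commute with $G_K$.
\end{enumerate}
It is enough to impose (a) and (b) on generators, and alternating groups are $2$-generated. By Proposition \ref{prop:fixed} and Lemma \ref{lem:Alt}, $\Delta$ has a presentation whose size is bounded by an absolute constant. The natural map $\pi:\Delta\to G$ is injective on $G_J$ and on $\Alt(n)$, which we regard as subgroups of $\Delta$. We show that $\pi$ is an isomorphism.

First we claim that
\begin{equation}
\label{eq:transport}
gX_\beta g^{-1}=X_{g\beta}\ \mbox{ in }\Delta\qquad\mbox{whenever } g\in\Alt(n)\mbox{ and }\beta,\,g\beta\in\Phi_J.
\end{equation}
This holds for $g\in\Alt(J)$ by (a). As $\Alt(J)$ is $2$-transitive, we may therefore assume that the support $S$ of $\beta$ lies in $\{1,2\}$ and that $g$ fixes $S$ pointwise. The pointwise stabilizer of $S$ is generated by $\Alt(J\setminus S)$ and $\Alt\{5,\dots,n\}$, since these two sets overlap and each has at least three points. The first group centralizes $X_\beta$ inside $G_J$, and the second does so by (b). This proves (\ref{eq:transport}).

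For $\alpha\in\Phi$ choose $g\in\Alt(n)$ with $g^{-1}\alpha\in\Phi_J$, and put $Y_\alpha=gX_{g^{-1}\alpha}\,g^{-1}\leqslant\Delta$. By (\ref{eq:transport}) this does not depend on $g$. The map $\pi$ takes $Y_\alpha$ isomorphically onto $X_\alpha$; let $y_\alpha(a)\in Y_\alpha$ correspond to $x_\alpha(a)$.

Any two roots $\alpha,\beta$ are supported in a common set of four points, which some $g^{-1}\in\Alt(n)$ moves into $J$. Then $Y_\alpha$, $Y_\beta$ and the $Y_\gamma$ with $\gamma\in\Phi(\alpha,\beta)$ all lie in $gG_Jg^{-1}$, on which $\pi$ is injective. So the elements $y_\alpha(a)$ satisfy all the Steinberg relations. By Proposition \ref{prop:K2}, $x_\alpha(a)\mapsto y_\alpha(a)$ defines a homomorphism $\iota:G\to\Delta$, and $\pi\iota$ is the identity.

The image of $\iota$ contains $G_J$, hence $\Alt(J)$. It is normalized by $\Alt(n)$, which permutes the $Y_\alpha$. Since $\Alt(n)$ is simple, the image contains $\Alt(n)$ as well. Thus $\iota$ is onto, and $\Delta\cong G$. \hfill$\square$

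\section{From finite to profinite presentations}
\label{s:limit}

\begin{lemma}
\label{lem:limit}
Let $G$ be the inverse limit of a sequence of finite groups $G_N$ with surjective transition maps. Suppose that each $G_N$ has a presentation with at most $d$ generators and at most $r$ relations. Then $G$ has a profinite presentation with $d$ generators and at most $d+r$ relations.
\end{lemma}

\begin{proof}
The generating $d$-tuples of the $G_N$ form an inverse system of nonempty finite sets. So the free profinite group $F$ of rank $d$ maps onto $G$. The kernel $M$ is the intersection of the decreasing sequence $M_N=\ker(F\to G_N)$.

By Tietze transformations, $G_N$ has a presentation with $d+r$ relations on any generating $d$-tuple. Hence $M_N$ is the closed normal closure of the entries of some $\rho_N\in F^{d+r}$. Let $\rho$ be an accumulation point of the sequence $(\rho_N)$. Its entries lie in every $M_N$, hence in $M$. An open normal subgroup of $F$ containing the entries of $\rho$ contains those of some $\rho_N$, and so contains $M_N\supseteq M$. Therefore $M$ is the closed normal closure of the entries of $\rho$.
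\end{proof}

\noindent
{\it Proof of Theorem \ref{th:main}.}
We have $\G(\F_q[[t]])=\varprojlim_N\G(\F_q[t]/(t^N))$. The transition maps are onto, because these finite groups are generated by root elements. Now apply Theorem \ref{th:finite} and Lemma \ref{lem:limit}. \hfill$\square$

\end{document}
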